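\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Nonexistence of adiabatic Type II blow-up for the Euler equations and the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a three-dimensional incompressible flow blows up with a fixed profile, faster than the self-similar rate and with diverging Reynolds number, then the profile is a steady Euler flow. Compactly supported steady flows exist, so no Liouville theorem for the profile equation can exclude this Type II scenario. We exclude it, for both the Euler and the Navier-Stokes equations, whenever the convergence to the profile is adiabatic, for instance of bounded variation in time. In that case a profile in $H^3(\R^3)$ is zero, and a travelling profile is a Beltrami field. No symmetry, nondegeneracy or power law is assumed. The proof tests the rescaled equations with functions of the head pressure and studies the vortex lines on its level surfaces. In the appendix we remove the adiabatic condition for the Euler equations when the vortex lines of the profile have twist.\\
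\ \\
\noindent{\bf AMS Subject Classification Number:} 35Q30, 35Q31, 35B44\\
\noindent{\bf keywords:} Type II blow-up, steady Euler flows, head pressure
\end{abstract}

\section{Main theorems}

\subsection{Type II blow-up for the Euler equations}

Let $(u,\pi)$ be a smooth solution on $\R^3\times[0,T)$, $T\le\infty$, of
\begin{equation}\label{ns}
\left\{\begin{aligned}
&u_t+(u\cdot\nabla)u=-\nabla\pi+\nu\Delta u,\\
&\dv u=0,
\end{aligned}\right.
\end{equation}
where $\nu\ge0$. Given a smooth amplitude $a(t)>0$, length $\ell(t)>0$ and center $\xi(t)$, we write
$$
u(x,t)=\xi'(t)+a(t)\,v(y,s),\qquad y=\frac{x-\xi(t)}{\ell(t)},\qquad s=\int_0^t\frac{a}{\ell}\,dt'.
$$
Then $\dv v=0$ and, for some pressure $q$,
\begin{equation}\label{res}
v_s+(v\cdot\nabla)v+\nabla q=\ve\Delta v-(\kappa+\gamma)v-\gamma(y\cdot\nabla)v,
\end{equation}
where
$$
\ve=\frac{\nu}{a\ell},\qquad \kappa=\frac{d}{ds}\log(a\ell),\qquad \gamma=-\frac{d}{ds}\log\ell .
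$$
Put $\mu=\ve+|\kappa|+|\gamma|$. We speak of a {\em Type II blow-up with profile} $U\in C^\infty(\R^3)$ if, as $t\to T$,
\begin{equation}\label{II}
\left\{\begin{aligned}
&\ell \mbox{ is nonincreasing},\qquad a/\ell\uparrow\infty,\qquad \mu\to0,\\
&v(\cdot,s)\to U\quad\mbox{in } C^2_{loc}(\R^3).
\end{aligned}\right.
\end{equation}
For $a=(T-t)^{-p}$, $\ell=(T-t)^r$ the first line means $r\ge0$ and $p+r>1$, together with $p>r$ if $\nu>0$. Thus the vorticity scale $a/\ell$ grows faster than the self-similar rate $(T-t)^{-1}$.

Since $\frac{d}{ds}\log(a/\ell)=\kappa+2\gamma$, condition (\ref{II}) forces $\int\mu\,ds=\infty$ and $s\to\infty$. Averaging (\ref{res}) over $[s,s+1]$ and letting $s\to\infty$, we see that $U$ is a steady Euler flow. With $P$ its pressure,
\begin{equation}\label{euler}
U\times\Om=\nabla H,\quad \dv U=0,\qquad\mbox{where}\quad \Om=\curl U,\quad H=P+\tfrac12|U|^2 .
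\end{equation}

Chae \cite[Theorem 1.3]{cha2} considered the possibility of such singularities and derived the steady Euler equations for the profile. At the self-similar rate the coefficients $\kappa,\gamma$ survive in the limit, and singularities have been excluded by showing that the limit equation has only trivial solutions. See \cite{cha1,cs}, and the recent results of Constantin, Ignatova and Vicol \cite{civ} and of Hou and Yang \cite{hy}. This route is closed for (\ref{euler}), which has vortex rings among its solutions, and also nonzero solutions in $C_0^\infty(\R^3)$ (Gavrilov \cite{gav}, see also \cite{clv}). To our knowledge it has remained open whether such a flow can shrink to a singularity, however good the convergence in (\ref{II}) is assumed to be.

For an interval $J=[s_1,s_2]$ let $v_J$ be the time average of $v$ over $J$. We call the convergence {\em adiabatic} if for all $R,\eta,s_0>0$ there is an interval $J\subset[s_0,\infty)$ with
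\begin{equation}\label{ad}
\|v(s_2)-v(s_1)\|_{L^1(B_R)}+\int_J\|v-v_J\|_{L^2(B_R)}^2\,ds<\eta\int_J\mu\,ds .
\end{equation}
Each of the following two conditions is sufficient (see Remark 1.1):
\begin{align}
\int^\infty\|v_s\|_{L^1(B_R)}\,ds<\infty\qquad&\mbox{for every } R,\label{bv}\\
\|v(s)-U\|_{L^2(B_R)}=o\big(\sqrt{\mu(s)}\,\big)\qquad&\mbox{for every } R.\label{rate}
\end{align}
The first imposes no rate of convergence. The second allows oscillations much larger than the right hand side of (\ref{res}), which is $O(\mu)$.

A {\em Bernoulli torus} of $U$ is a compact connected component of a level set of $H$ on which $\nabla H\neq0$. We call $U$ {\em localized} if
\begin{equation}\label{loc}
U_\infty=\lim_{|y|\to\infty}U(y)\ \mbox{ exists},\qquad \Om\in L^2(\R^3)\cap L^\infty(\R^3).
\end{equation}
The case $U_\infty\neq0$ is that of a travelling vortex.

\begin{theorem}
Let $\nu=0$, and suppose that (\ref{II}) holds with adiabatic convergence. Then $U$ has no Bernoulli torus. If $U$ is localized, then $U\times\Om=0$. If moreover $U\in L^3(\R^3)$, then $U=0$.
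\end{theorem}

\noindent{\em Remark 1.1 } Under (\ref{bv}), since $\int\mu\,ds=\infty$, there are arbitrarily large $s$ with $\|v_s\|_{L^1(B_R)}<\eta\mu(s)$. Then (\ref{ad}) holds on $[s,s+h]$ for small $h$. Under (\ref{rate}) it holds on every sufficiently late $J$ with $\int_J\mu\,ds=1$, because $\int_J\|v-v_J\|^2ds\le\int_J\|v-U\|^2ds$.\\
\ \\
{\em Remark 1.2 } The first assertion of the theorem is local. Its proof uses the smoothness of $U$, the convergence and (\ref{ad}) only near the closed region bounded by the torus. It therefore also excludes Hill's vortex, whose vorticity has a jump.

\subsection{Type II blow-up for the Navier-Stokes equations}

Now let $\nu>0$. Leray's self-similar singularities were ruled out in \cite{nrs,tsai}, and their asymptotic versions in \cite{hl,cha1,cw}. Rotated profiles are studied in \cite{pv}. In all these works the Reynolds number $a\ell/\nu$ is constant, whereas in (\ref{II}) it tends to infinity. Seregin \cite{ser} approaches Type II singularities through Liouville theorems for the limiting Euler equations, and these cannot apply to the profiles considered here. We assume that the Reynolds number grows monotonically, as it does for the power laws above.

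\begin{theorem}
Let $\nu>0$. Suppose that (\ref{II}) holds with adiabatic convergence, that $a\ell$ is nondecreasing, and that $U$ is localized.
\begin{itemize}
\item[(i)] If $U\in L^3(\R^3)$, then $U=0$.
\item[(ii)] If $U_\infty\neq0$, or if $\Delta U\in L^{\frac65}(\R^3)$, then $U\times\Om=0$.
\end{itemize}
\end{theorem}

\noindent{\em Remark 1.3 } The idea comes from Chae \cite{cha3}, who proved Liouville theorems for steady flows by multiplying the equation by the velocity times a truncated function of the head pressure. Here that multiplier removes the terms of order one in (\ref{res}) exactly, so that the small right hand side becomes visible. The resulting identities are solvability conditions of the Prandtl-Batchelor kind \cite{bat}. When viscosity takes part in them, we treat $[H]_+$ and $[H]_-$ in turn, as in \cite{cha3}. When it does not, a topological argument is needed (Lemma 2.2).\\
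\ \\
{\em Remark 1.4 } Every steady flow in $H^3(\R^3)$ is localized and belongs to $L^3(\R^3)$. If a nonzero one is a profile in the setting of either theorem, then (\ref{ad}) must fail. Hence there are $R,c>0$ such that
$$
\|v_s\|_{L^1(B_R)}\ge c\,\mu(s),\qquad \int_J\|v-U\|_{L^2(B_R)}^2\,ds\ge c
$$
for all large $s$ and all late $J$ with $\int_J\mu\,ds=1$. We exclude such persistently oscillating blow-up only in the cases treated in the Appendix. We also do not exclude travelling Beltrami profiles (see \cite{abe} for examples), nor non-localized profiles such as columnar vortices.

\section{Proof of the Main Theorems}

We first derive the identities satisfied by the profile.

\begin{lemma}
Let $\nu\ge0$, and suppose that (\ref{II}) holds with adiabatic convergence. There are constants $(\ve_*,\kappa_*,\gamma_*)\neq(0,0,0)$, with $\ve_*\ge0$, $\gamma_*\ge0$ and $\kappa_*+2\gamma_*\ge0$, having the following property.

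Let $N$ be a bounded open set, and let $\beta\in C^\infty(\R)$ satisfy $\beta'=0$ near $H(\partial N)$. Let $\psi\in C_0^\infty(\R^3)$ satisfy $\psi=\beta(H)$ in $N$ and $\nabla\psi=0$ outside $N$. Then
\begin{align}
\int_N\beta'(H)\,U\cdot(\kappa_*U-\ve_*\Delta U)\,dy&=3\gamma_*\int_{\R^3}\psi\,dy,\label{s1}\\
\int_N\beta'(H)\,\Om\cdot(\kappa_*U-\ve_*\Delta U)\,dy&=0.\label{s2}
\end{align}
Moreover $\ve_*=0$ if $\nu=0$, and $\kappa_*\ge0$ if $a\ell$ is nondecreasing.
\end{lemma}

\noindent{\bf Proof } Let $J_j=[s_j,s_j']\subset[j,\infty)$ satisfy (\ref{ad}) with $R=j$ and $\eta=1/j$. Denote by $U_j,q_j,\ve_j,\kappa_j,\gamma_j,\mu_j$ the averages over $J_j$ of $v,q,\ve,\kappa,\gamma,\mu$. Then $0<\mu_j\to0$ and $U_j\to U$ in $C^2_{loc}$. Along a subsequence,
$$
\mu_j^{-1}(\ve_j,\kappa_j,\gamma_j)\to(\ve_*,\kappa_*,\gamma_*).
$$
The sign conditions pass to the limit. From $\gamma\ge0$ and $\kappa+2\gamma\ge0$ we get $\mu\le\ve+\kappa+5\gamma$. Hence $\ve_*+\kappa_*+5\gamma_*\ge1$, and the limit is not zero.

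Let $d_j=(v(s_j')-v(s_j))/|J_j|$, and let $S_j$ be the average of $(v-U_j)\otimes(v-U_j)$. By (\ref{ad}), both are $o(\mu_j)$ in $L^1_{loc}$. Set
$$
\Om_j=\curl U_j,\qquad V_j=U_j+\gamma_jy,\qquad H_j=q_j+\tfrac12|U_j|^2+\gamma_j\,y\cdot U_j .
$$
We average (\ref{res}) over $J_j$ and use the identity
$$
(V_j\cdot\nabla)U_j+\gamma_jU_j=\Om_j\times V_j+\nabla\left(\tfrac12|U_j|^2+\gamma_j\,y\cdot U_j\right).
$$
Since $v(s)\to U$ in $C^2_{loc}$, the result is
\begin{equation}\label{avg}
\Om_j\times V_j+\nabla H_j=\ve_j\Delta U-\kappa_jU-d_j-\dv S_j+r_j,
\end{equation}
where $r_j=o(\mu_j)$ locally uniformly.

The averaged equation also gives $\nabla q_j\to\nabla P$ in $L^1_{loc}$. The divergence of (\ref{res}) reads $\Delta q=-\partial_iv_l\,\partial_lv_i$, so $\Delta q_j\to\Delta P$ in $C^1_{loc}$. By interior elliptic estimates, and after adjusting additive constants, $H_j\to H$ in $C^1_{loc}$.

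For large $j$ we have $\beta(H_j)=\beta(H)$ and $\beta'(H_j)=0$ in a fixed neighborhood of $\partial N$. Define $\psi_j=\beta(H_j)$ in $N$ and $\psi_j=\psi$ outside $N$. Let $W_j$ be either $V_j$ or $\Om_j$, and let $Z_j=\beta'(H_j)W_j$ in $N$, extended by zero. The fields $Z_j$ are bounded in $C^1$, and $Z_j\cdot(\Om_j\times V_j)=0$. Multiplying (\ref{avg}) by $Z_j$ and integrating by parts, we obtain
$$
-\int_{\R^3}\psi_j\,\dv W_j\,dy=\int_NZ_j\cdot(\ve_j\Delta U-\kappa_jU)\,dy+o(\mu_j).
$$
Here $\dv V_j=3\gamma_j$ and $\dv\Om_j=0$. We divide by $\mu_j$ and let $j\to\infty$. $\square$\\

The next lemma is the main step. It concerns steady flows only.

\begin{lemma}
Let $U$ be a smooth solution of (\ref{euler}). Suppose that (\ref{s1}) and (\ref{s2}) hold for all $N,\beta,\psi$ as in Lemma 2.1, with $\ve_*=0$, $\gamma_*\ge0$ and $\kappa_*+3\gamma_*>0$. Then $U$ has no Bernoulli torus.
\end{lemma}

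\noindent{\bf Proof } For a Bernoulli torus $\Si$ let $D_\Si$ be the bounded component of $\R^3\setminus\Si$, with outer normal $n$. Put
$$
m_\Si=|D_\Si|,\qquad d\rho=\frac{dS}{|\nabla H|},\qquad w_\Si=\int_\Si d\rho,\qquad \av{f}_\Si=\frac1{w_\Si}\int_\Si f\,d\rho .
$$
Let $e_\Si=1$ if $H$ increases inward across $\Si$, and $e_\Si=-1$ otherwise.

We recall Arnold's observation \cite[Ch.~II]{ak}. By (\ref{euler}) the fields $U$ and $\Om$ commute, and on $\Si$ they are tangent and linearly independent. Their flows therefore identify $\Si$ with $\R^2/\Lambda$ for a lattice $\Lambda$, in such a way that
\begin{equation}\label{arn}
U=\partial/\partial\phi_1,\qquad \Om=\partial/\partial\phi_2,\qquad d\rho=d\phi_1\,d\phi_2 .
\end{equation}
Every closed 1-form on $\Si$ is cohomologous to the constant form obtained by averaging its coefficients.

\medskip
\noindent{\em Step 1: one torus.} Take for $N$ a thin shell of level surfaces around $\Si$, and let $\psi$ pass monotonically from $0$ outside to $1$ inside. We shrink the shell and use the coarea formula. Then (\ref{s1}) and (\ref{s2}) give
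\begin{equation}\label{tor}
e_\Si\,\kappa_*w_\Si\av{|U|^2}_\Si=3\gamma_*m_\Si,\qquad \kappa_*\av{U\cdot\Om}_\Si=0 .
\end{equation}
Suppose that a Bernoulli torus exists. Since $U\neq0$ on it, neither $\kappa_*$ nor $\gamma_*$ can vanish. Thus
$$
k:=\frac{\kappa_*}{3\gamma_*}\in(-1,\infty)\setminus\{0\},
$$
and the function $h=(\mathrm{sign}\,k)H$ increases inward across every Bernoulli torus.

For a curl-free field $\zeta$ defined near $\Si$, put $G_\Si(\zeta)=\int_\Si(U\times\zeta)\cdot n\,dS$. As $n\,dS=-e_\Si\,(U\times\Om)\,d\rho$, we have
$$
G_\Si(\zeta)=-e_\Si\int_\Si\left\{|U|^2(\Om\cdot\zeta)-(U\cdot\Om)(U\cdot\zeta)\right\}d\phi_1d\phi_2 .
$$
The integrand is the wedge product of the restrictions of $U\cdot dy$ and $\zeta\cdot dy$ to $\Si$. Both forms are closed, the first because $\Om\cdot n=0$. So each of the four factors may be replaced by its average, and (\ref{tor}) yields
\begin{equation}\label{key}
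\av{\Om\cdot\zeta}_\Si=-k\,\frac{G_\Si(\zeta)}{m_\Si}.
\end{equation}

\medskip
\noindent{\em Step 2: the inside of a torus.} By Sard's theorem there is a Bernoulli torus $\Si_0$ on which $h$ equals a regular value $c_0$. Write $D_0=D_{\Si_0}$. Let $\mathcal C$ be the set of values of $h$ at its critical points in $\overline{D_0}$, a compact null set, and let $K=D_0\cap h^{-1}(\mathcal C)$. The components of $\{h=c\}\cap\overline{D_0}$ with $c\notin\mathcal C$ are Bernoulli tori, and we call them {\em regular tori}.

If $\Si$ is a regular torus at level $c$, then $h>c$ in $D_\Si$. Otherwise, $c$ being regular, $h$ would take a value below $c$ in $D_\Si$. For some $c'<c$ outside $\mathcal C$ the set $D_\Si\cap\{h\le c'\}$ would then be compact and nonempty. Its point farthest from the origin would lie on a torus across which $h$ decreases inward, contrary to Step 1. It follows that, for $c\ge c_0$ outside $\mathcal C$, the set $D_0\cap\{h>c\}$ is the disjoint union of the $D_\Si$ over the finitely many regular tori at level $c$.

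Next apply (\ref{s1}) with $N=D_0$ and $\beta(H)=b(h)$, where $b'\ge0$ and $b=0$ near $(-\infty,c_0]$. We get
$$
|k|\int_{D_0}b'(h)|U|^2dy=\int_{D_0}b(h)\,dy\le|D_0|\,\|b'\|_{L^1(\R)} .
$$
We may take $b'=1$ on $\mathcal C$ with $\|b'\|_{L^1}$ arbitrarily small. Hence $U=0$ almost everywhere on $K$. The gradient of a smooth function vanishes almost everywhere on its zero set, so
\begin{equation}\label{crit}
\Om=0\quad\mbox{and}\quad\nabla\Om=0\qquad\mbox{a.e. on } K .
\end{equation}
In particular, integrals of $\Om\cdot\zeta$ over subsets of $D_0$ can be computed by the coarea formula from the regular tori alone.

\medskip
\noindent{\em Step 3: the vortex lines are closed.} Let $\Si$ be a regular torus, and let $\zeta$ be smooth and curl-free in a neighborhood of $\overline{D_\Si}$. We claim that
\begin{equation}\label{zero}
G_\Si(\zeta)=0,\qquad\mbox{and hence}\qquad \av{\Om\cdot\zeta}_\Si=0 .
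\end{equation}
Let $\Si'$ range over the regular tori in $\overline{D_\Si}$. By the divergence theorem, $G_{\Si'}(\zeta)=\int_{D_{\Si'}}\Om\cdot\zeta\,dy$.

Suppose first that $-1<k<0$. The number $A=\sup_{\Si'}|G_{\Si'}(\zeta)|/m_{\Si'}$ is finite, and (\ref{key}) gives $|\av{\Om\cdot\zeta}_{\Si'}|\le|k|A$ for every $\Si'$. The coarea formula then gives $|G_{\Si'}(\zeta)|\le|k|A\,m_{\Si'}$. Thus $A\le|k|A$, so $A=0$.

Suppose now that $k>0$. For $c\ge h(\Si)$ outside $\mathcal C$, let $g(c)$ be the sum of $|G_{\Si'}(\zeta)|$ over the $\Si'$ at level $c$. Then $g(c)=0$ for large $c$. On an interval disjoint from $\mathcal C$ the tori form finitely many smooth families. Along each of them
$$
\frac{d}{dc}G_{\Si'}(\zeta)=-w_{\Si'}\av{\Om\cdot\zeta}_{\Si'}=k\,\frac{w_{\Si'}}{m_{\Si'}}\,G_{\Si'}(\zeta),
$$
so $g$ is nondecreasing on that interval. For any $c<c'$ outside $\mathcal C$, the triangle inequality gives
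$$
g(c)\le g(c')+\int_{D_\Si\cap\{c<h\le c'\}}|\Om\cdot\zeta|\,dy .
$$
The $\delta$-neighborhood $\mathcal C_\delta$ of $\mathcal C$ is a finite union of intervals. We use the last inequality across these intervals and the monotonicity between them. For small $\delta$ this yields
$$
|G_\Si(\zeta)|=g(h(\Si))\le\int_{D_\Si\cap h^{-1}(\mathcal C_\delta)}|\Om\cdot\zeta|\,dy .
$$
The right hand side tends to $0$ with $\delta$, by (\ref{crit}). This proves (\ref{zero}).

For a smooth closed curve $L$ let $\zeta_L$ be its Biot-Savart field. It is curl-free off $L$, and its circulation along a loop is the linking number of that loop with $L$. By Alexander duality there are a basis $\mathfrak a,\mathfrak b$ of $H_1(\Si;\mathbb Z)=\Lambda$ and closed curves $L_{in}\subset D_\Si$, $L_{out}\subset\R^3\setminus\overline{D_\Si}$ such that
$$
\mathrm{lk}(\mathfrak a,L_{in})=1,\qquad \mathrm{lk}(\mathfrak a,L_{out})=0,\qquad \mathrm{lk}(\mathfrak b,L_{out})=1 .
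$$
By (\ref{zero}), the form $\zeta_{L_{out}}\cdot dy$ is cohomologous on $\Si$ to a multiple of $d\phi_1$. Its period on $\mathfrak b$ shows that the multiple is not zero. Its period on $\mathfrak a$ then shows that $\mathfrak a=(0,\pm\tau_\Si)$ for some $\tau_\Si>0$. In view of (\ref{arn}), every integral curve of $\Om$ on $\Si$ is closed, has period $\tau_\Si$, and represents $\pm\mathfrak a$. Consequently (\ref{key}) gives, for every closed curve $L$ disjoint from $\Si$,
\begin{equation}\label{link}
|G_\Si(\zeta_L)|=\frac{m_\Si}{|k|\,\tau_\Si}\,|\mathrm{lk}(\mathfrak a,L)| .
\end{equation}

\medskip
\noindent{\em Step 4: the periods decrease inward.} Let $\Si_1\subset D_0$ be a regular torus at level $c_1$, with inside $D_1$. Write $m_i,\tau_i$ for $m_{\Si_i},\tau_{\Si_i}$, and $k_-=\max\{0,-k\}<1$. We claim that
\begin{equation}\label{per}
\tau_1\le\tau_0\left(\frac{m_1}{m_0}\right)^{1-k_-}.
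\end{equation}
Let $L\subset D_1$ be the curve $L_{in}$ of $\Si_1$. For $c\in[c_0,c_1]\setminus\mathcal C$ there is exactly one regular torus $\Si(c)$ at level $c$ whose inside contains $D_1$. Let $m(c)$, $w(c)$ and $G(c)$ be the values of $m_\Si$, $w_\Si$ and $G_\Si(\zeta_L)$ on it. By the divergence theorem,
$$
G(c)-G(c_1)=\int_{D_{\Si(c)}\setminus\overline{D_1}}\Om\cdot\zeta_L\,dy .
$$
A regular torus in the domain of integration is either one of the $\Si(c')$, or has its closed inside disjoint from $\overline{D_1}$. Tori of the second kind contribute nothing, by (\ref{zero}). So (\ref{crit}), the coarea formula and (\ref{key}) give
$$
G(c)=G(c_1)-k\int_c^{c_1}\frac{w(c')}{m(c')}\,G(c')\,dc' .
$$
Since $m_1+\int_c^{c_1}w\,dc'\le m(c)\le m_0$, we have $\int_{c_0}^{c_1}(w/m)\,dc\le\log(m_0/m_1)$. Solving the linear equation, we find
$$
G(c_0)=G(c_1)\exp\left(-k\int_{c_0}^{c_1}\frac wm\,dc\right).
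$$
By (\ref{link}), $|G(c_1)|=m_1/(|k|\tau_1)\neq0$. Hence $G(c_0)\ne0$, and the linking number in (\ref{link}) for $\Si_0$ is a nonzero integer. Therefore
$$
\frac{m_0}{\tau_0}\le|k|\,|G(c_0)|\le\frac{m_1}{\tau_1}\left(\frac{m_0}{m_1}\right)^{k_-},
$$
which is (\ref{per}).

\medskip
\noindent{\em Step 5: the contradiction.} Let $Y$ be a nonconstant $\tau$-periodic solution of $Y'=\Om(Y)$. Wirtinger's inequality, applied to $Y'$, gives Yorke's bound \cite{yor}
\begin{equation}\label{yorke}
\tau\,\max|\nabla\Om(Y)|\ge2\pi .
\end{equation}
By (\ref{per}) and (\ref{yorke}), the volumes $m_\Si$ of the regular tori have a positive lower bound. Letting their level increase to $\max_{\overline{D_0}}h$, we see that this maximum is attained on a set of positive measure. Thus $|K|>0$.

Let $F=\{y\in D_0:\Om(y)=0,\ \nabla\Om(y)=0\}$. By (\ref{crit}), $F$ is nonempty and contains the interior of $K$. So $F$ and the relative closure of $D_0\setminus K$ are nonempty relatively closed sets which cover the connected set $D_0$. They have a common point $y_0$.

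Take $y\in D_0\setminus K$ tending to $y_0$. The vortex line through $y$ is nonconstant and has period at most $\tau_0$, by (\ref{per}). Since $\Om(y_0)=0$, Gronwall's inequality keeps the whole line within $C|y-y_0|$ of $y_0$. Since $\nabla\Om(y_0)=0$, the left hand side of (\ref{yorke}) tends to zero. This is a contradiction. $\square$\\

Suppose now that $U$ is localized. Then $\nabla H\in L^2\cap L^\infty$. After subtracting a constant from $P$, the function $H$ is Lipschitz and belongs to $L^6$, so that
\begin{equation}\label{decay}
H(y)\to0\quad\mbox{as } |y|\to\infty .
\end{equation}
We use this normalization from now on. For $H=0$ the next lemma is the Liouville theorem for Beltrami fields \cite{nad,cc}. The proof is the computation used in \cite{cc,kpr}.

\begin{lemma}
If $U\in L^3(\R^3)$ is a localized solution of (\ref{euler}) and $H\le0$, then $U=0$.
\end{lemma}

\noindent{\bf Proof } The pressure tends to zero at infinity and solves $-\Delta P=\partial_i\partial_l(U_iU_l)$. Hence $P\in L^{\frac32}$ by the Calder\'on-Zygmund inequality. Let $\sigma_R(y)=\sigma(|y|/R)$, where $\sigma\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put $U_r=U\cdot y/|y|$. Testing $\dv(U\otimes U)+\nabla P=0$ with $\sigma_R\,y/|y|$, we obtain
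$$
\int_{\R^3}\sigma_R\,\frac{U_r^2-2H}{|y|}\,dy=\int_{\R^3}(U_r^2+P)\,\partial_r\sigma_R\,dy
\le C\left\||U|^2+|P|\right\|_{L^{\frac32}(|y|>R)} .
$$
The right hand side tends to zero as $R\to\infty$, so $U(y)\cdot y=0$. The origin was arbitrary, and hence $U=0$. $\square$\\
\ \\
\noindent{\bf Proof of Theorem 1.1 } Lemma 2.1 gives $\ve_*=0$, $\gamma_*\ge0$, $\kappa_*+2\gamma_*\ge0$ and $(\kappa_*,\gamma_*)\neq(0,0)$. Hence $\kappa_*+3\gamma_*>0$, and Lemma 2.2 shows that there is no Bernoulli torus.

Let $U$ be localized. If $H\not\equiv0$, then $H$ attains a nonzero regular value. By (\ref{decay}) the corresponding level set is compact, and its components are Bernoulli tori. So $H=0$, and $U\times\Om=0$. The last assertion follows from Lemma 2.3. $\square$\\
\ \\
\noindent{\bf Proof of Theorem 1.2 } Now $\ve_*,\kappa_*,\gamma_*\ge0$. If $\ve_*=0$, the preceding proof applies without change. Assume that $\ve_*>0$.

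The divergence of (\ref{euler}) gives $\Delta H=|\Om|^2+U\cdot\Delta U$. If $\beta$ vanishes near $0$, then by (\ref{decay}) we may use (\ref{s1}) with $\psi=\beta(H)$ and a large ball $N$. Thus
\begin{equation}\label{visc}
\int_{\R^3}\beta'(H)\left(\ve_*|\Om|^2+\kappa_*|U|^2-\ve_*\Delta H\right)dy=3\gamma_*\int_{\R^3}\beta(H)\,dy .
\end{equation}

We first show that $[H]_+=0$, where $[f]_\pm=\max\{0,\pm f\}$. Suppose that $M=\max H>0$, and let $0<c<M$. Take $\beta=0$ on $(-\infty,c]$, with $\beta''\ge0$ increasing to the indicator function of $(c,\infty)$. In (\ref{visc}) we drop the two nonnegative terms and integrate the third by parts. For $f=[H-c]_+$ this gives
$$
\ve_*\|\nabla f\|_{L^2}^2\le\tfrac32\gamma_*\|f\|_{L^2}^2 .
$$
On the other hand $\nabla f=0$ outside $\{c<H<M\}$. By the Sobolev and H\"older inequalities,
$$
\|f\|_{L^2}\le C\|\nabla f\|_{L^{\frac65}}\le C\,|\{c<H<M\}|^{\frac13}\|\nabla f\|_{L^2}.
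$$
The measure on the right tends to zero as $c\uparrow M$. So $f=0$ for $c$ close to $M$, which is absurd. Hence $H\le0$, and (i) follows from Lemma 2.3.

To prove (ii) we check that
\begin{equation}\label{lap}
\Delta H\in L^1(\R^3),\qquad\int_{\R^3}\Delta H\,dy=0 .
\end{equation}
Suppose first that $U_\infty\ne0$. Choose $R$ such that $|U-U_\infty|\le\frac12|U_\infty|$ outside $B_R$. Let $|y|>2R$ and $y\cdot U_\infty\ge0$. By a continuity argument, the streamline starting at $y$ satisfies
$$
|Y(t)|\ge|y+tU_\infty|-\tfrac12t|U_\infty|\ge\tfrac12\max\{|y|,t|U_\infty|\},\qquad t\ge0 .
$$
Since $H$ is constant along streamlines, (\ref{decay}) gives $H(y)=0$. If $y\cdot U_\infty\le0$, we follow the streamline backward. So $H$ has compact support, and (\ref{lap}) holds.

Suppose next that $U_\infty=0$ and $\Delta U\in L^{\frac65}$. From (\ref{loc}) and the Biot-Savart law, $U\in L^6$. Hence $\Delta H\in L^1$ and $\nabla H=U\times\Om\in L^{\frac32}$. Then (\ref{lap}) follows from
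$$
\left|\int_{\R^3}\sigma_R\,\Delta H\,dy\right|\le C\|\nabla H\|_{L^{\frac32}(|y|>R)}\to0 .
$$

We can now show that $[H]_-=0$. In (\ref{visc}) take $\beta=0$ near $[0,\infty)$, with $-\beta'\ge0$ increasing to the indicator function of $(-\infty,0)$. Then $\beta\ge0$, and in the limit
$$
\int_{\{H<0\}}|\Om|^2dy\le\int_{\{H<0\}}\Delta H\,dy .
$$
Since $H\le0$, and $\Delta H=0$ almost everywhere on $\{H=0\}$, the right hand side vanishes by (\ref{lap}). Thus $\Om=0$ on $\{H<0\}$, and $\nabla H=0$ there by (\ref{euler}). All other points are maximum points of $H$. Therefore $U\times\Om=\nabla H=0$ on $\R^3$. $\square$\\
\ \\
\noindent{\em Remark after the proofs: } The condition $\kappa_*+3\gamma_*>0$ in Lemma 2.2 is sharp for this local argument. Inside Hill's vortex one has $\Om=Ar\,e_\theta$ in cylindrical coordinates, with $A>0$. There $U\cdot\Om=0$, $e_\Si=-1$ and $|\nabla H|=Ar|U|$. Stokes' theorem on a meridional section of $D_\Si$ gives
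$$
\int_\Si|U|^2d\rho=\frac{2\pi}{A}\oint|U|\,dl=m_\Si .
$$
So (\ref{tor}) holds on every torus with $\kappa_*=-3\gamma_*$. This describes a vortex which shrinks with $a/\ell^2$ constant, so that its vorticity decreases.

\[ \mbox{\large\bf Appendix}\]

\appendix
\section{Remarks on profiles with twist}

Near a Bernoulli torus there are coordinates $(\theta_1,\theta_2,c)$, with $\theta_i\in\R/\mathbb Z$, in which $H=c$ and
$$
\Om=f_1(c)\,\partial_{\theta_1}+f_2(c)\,\partial_{\theta_2}
$$
(see \cite[Ch.~II]{ak}). We say that $U$ has {\em twist} if $f_1f_2'-f_2f_1'\not\equiv0$ near some Bernoulli torus. Twisted vortex tubes were used as obstructions in the Euler dynamics by Khesin, Kuksin and Peralta-Salas \cite{kkp}, by means of KAM theory. Below we use Poincar\'e's construction of periodic orbits instead, which needs only $C^2$ convergence and tolerates viscosity. Neither (\ref{ad}) nor any monotonicity of $a,\ell$ is assumed.

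\begin{theorem}
Let $\nu\ge0$. Suppose that $v\to U$ in $C^2_{loc}(\R^3)$ as $t\to T$, where $U$ is a smooth solution of (\ref{euler}) with twist. Then
\begin{equation}\label{re}
|\log(a\ell)(t)|\le C+C\nu\int_0^t\ell^{-2}dt' .
\end{equation}
If $\nu=0$, then $a$ and $\ell$ have finite positive limits. Thus $U$ is never a blow-up profile for the Euler equations. It is not a Type II profile for the Navier-Stokes equations if $\int_0^T\ell^{-2}dt<\infty$.
\end{theorem}

\noindent{\bf Proof } Write $U\cdot dy=A_1d\theta_1+A_2d\theta_2+A_3dc$, and let $I_i(c)$ be the average of $A_i$ over the angles, $i=1,2$. These are the periods of the closed form $U\cdot dy$ on the torus. The vector $I=(I_1,I_2)$ is never zero, because this form has no zeros on the torus and so is not exact.

The contraction of $d(U\cdot dy)$ with $\Om$ vanishes. Averaging its $dc$ component, we get $f\cdot I'=0$, and hence $(f\cdot I)'=f'\cdot I$. So $f\cdot I$ cannot vanish identically on an interval where $f$ and $f'$ are independent. We can therefore choose $c_*$ at which $f$ and $f'$ are independent, $f\cdot I\neq0$, and $f$ has rational direction. After a change of the angles by a matrix in $GL_2(\mathbb Z)$,
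$$
f_1(c_*)>0,\qquad f_2(c_*)=0,\qquad f_2'(c_*)\neq0,\qquad I_1(c_*)\neq0 .
$$
Fix $r>0$ such that $f_1>0$ and $(f_2/f_1)'\neq0$ for $|c-c_*|\le2r$.

Let $\omega=\curl v$. Consider its return map to the section $\{\theta_1=0\}$, lifted in $\theta=\theta_2$. On $|c-c_*|\le r$ it converges in $C^1$ to the map $(\theta,c)\mapsto(\theta+f_2(c)/f_1(c),c)$. By the implicit function theorem, for $t$ near $T$ and each $\theta$ there is a unique $c=\varphi(\theta,s)$ in this range whose image has the form $(\theta,\tilde\varphi(\theta,s))$. The functions $\varphi,\tilde\varphi$ are smooth and tend to $c_*$ uniformly.

We close the vortex arc from $(\theta,\varphi)$ to $(\theta,\tilde\varphi)$ by a segment in the $c$ direction, and call the resulting loop $C_{\theta,s}$. Put
$$
\Gamma(\theta,s)=\oint_{C_{\theta,s}}v\cdot dy,\qquad \Gamma_*(s)=\min_\theta\Gamma(\theta,s).
$$
Then $\Gamma_*\to I_1(c_*)\ne0$. By Stokes' theorem, $\partial_\theta\Gamma$ is, up to sign, the integral from $\varphi$ to $\tilde\varphi$ of the flux density of $\omega$ through the section. This density does not vanish. So at a minimum point $\varphi=\tilde\varphi$, and $C_{\theta,s}$ is a closed vortex line.

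The motion of the loop does not contribute to $\partial_s\Gamma$, since the arc is tangent to $\omega$ and the segment slides along itself. Equation (\ref{res}) can be written as
$$
v_s+\omega\times(v+\gamma y)+\nabla\left(q+\tfrac12|v|^2+\gamma\,y\cdot v\right)=\ve\Delta v-\kappa v .
$$
The function $\Gamma_*$ is locally Lipschitz. Wherever it is differentiable, its derivative equals $\partial_s\Gamma$ at a minimum point. Integrating the last equation along the corresponding closed vortex line, we obtain
$$
\Gamma_*'=-\kappa\,\Gamma_*+O(\ve)\qquad\mbox{for a.e. } s .
$$
We divide by $\Gamma_*$ and integrate. Since $\ve\,ds=\nu\ell^{-2}dt$, this proves (\ref{re}). For $\nu=0$ it shows that $a\ell$ has a finite positive limit.

Finally let $\nu=0$. Choose $t_0$ so that all the loops $C_{\theta,s}$ lie in $\{|c-c_*|\le r/2\}$ for $t\ge t_0$. Take one which is a closed vortex line at time $t_0$, and transport it by the particle flow of $u$. By Cauchy's formula it remains a periodic orbit of $\curl u$ with constant period.

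As long as the rescaled curve stays in $\{|c-c_*|<r\}$, it is a closed vortex line winding once in $\theta_1$ and not at all in $\theta_2$. It is then one of the $C_{\theta,s}$, and so lies in $\{|c-c_*|\le r/2\}$. By continuity it stays there for all $t<T$. Its period $\tau(s)$ as an orbit of $\omega$ tends to $1/f_1(c_*)$, while its constant period as an orbit of $\curl u$ is $\tau(s)\ell^2/a$. Hence $a/\ell^2$ has a finite positive limit as well, and so do $a$ and $\ell$. $\square$

\end{document}
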